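\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\ch}{\mathop{\rm ch}\nolimits}
\newcommand{\codim}{\mathop{\rm codim}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\begin{document}

\noindent{\LARGE\bf No-Go Reductions and First-Order Characteristics\par}

\begin{quote}\small
We determine the analytic partial differential equations in two independent variables whose generic one-parametric families of solutions are invariant with respect to reduction operators. They are exactly the equations with real characteristics of first order. Under the usual maximal rank assumption, these equations are described explicitly as resultants of two ordinary differential equations for strips. In any number of independent variables, a generic family can arise from a reduction to an ODE only along first-order characteristics. The results extend the no-go theorem of Kunzinger and Popovych to its natural range and prove its converse.
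\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The search for nonclassical symmetries, initiated in~\cite{BC}, sometimes leads to a determining equation that is just as hard as the original one. Such a `no-go' case was found for the heat equation~\cite{FSSP} and then for all $(1+1)$-dimensional evolution equations~\cite{ZL}. For these equations, the reduction operators without a time component correspond bijectively to the one-parametric families of solutions~\cite{P98}.

Kunzinger and Popovych~\cite{KP} traced this phenomenon to singular vector fields. They considered equations $L=0$ in two independent variables that have a two-dimensional module of vector fields of singularity co-order one. By \cite[Theorem~1]{KP}, this means that up to point transformations
\begin{equation}\label{KPform}
L=\check L\bigl(x,(X^ju)_{j\leqslant r},(D_1X^ju)_{j<r}\bigr),\qquad X=\xi D_1+D_2,\quad \xi\in\{0,u\},
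\end{equation}
where $D_1$ and $D_2$ are the total derivatives. Their no-go theorem \cite[Section~8]{KP} states, under a maximal rank assumption, that each one-parametric family of solutions of such an equation is invariant with respect to a reduction operator. Boyko, Kunzinger and Popovych~\cite{BKP} carried the theory over to equations in $n$ independent variables having an $n$-dimensional meta-singular module of co-order one. These are the most general results of this kind for a single equation that we know. Both give sufficient conditions, and both take the reducing vector fields from a module fixed in advance. (The no-go results for regular operators of linear parabolic equations~\cite{P08} are different, since they do not concern arbitrary families.)

Is a singular module necessary for the conclusion? Could arbitrary families be obtained instead from regular operators, or from operators of higher co-order? Which equations have the no-go property? For analytic equations of any order $r\geqslant2$ we obtain the following local answers.
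\begin{itemize}\itemsep=0ex
\item
If a generic one-parametric family of solutions is invariant with respect to an $(n-1)$-dimensional reduction module, then the integral manifolds of the module are characteristics of first order. No assumption is made on the co-order or on the rank of the reduced equation (Theorem~\ref{ThmGeneric}).
\item
For $n=2$, the no-go property holds for generic families \emph{if and only if} the equation has real first-order characteristics. The reduced equation is then $\varphi'=0$, $(\varphi')^2=0$ or $0=0$ (Theorem~\ref{ThmNoGo}). Besides~\eqref{KPform}, this covers all quasi-linear second-order and Monge--Amp\`ere equations with real characteristics.
\item
In the first and third cases, which are those allowed by the maximal rank assumption, the equation is the resultant of two ODEs for strips, of orders $a$ and $b$ with $a+b=r$. Every nondegenerate resultant has the no-go property (Theorem~\ref{ThmForm}). The class~\eqref{KPform} is a part of the case $a=1$.
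\end{itemize}
Two degenerate cases are not completed here. We give no explicit form for the equations leading to $(\varphi')^2=0$. For $n\geqslant3$, we prove that first-order characteristics yield reductions only where the linearized equation involves derivatives transversal to them.

First-order characteristics of second-order equations are classical; see Goursat~\cite{G}. For several variables they appear in~\cite{AAMP} as strong characteristics. The construction of an equation from its characteristics is also classical for $r=2$, and it was developed for third-order Monge--Amp\`ere equations in~\cite{MM}. For the semilinear wave equation, the effect of making a parameter depend on a characteristic phase is computed in \cite[Lemma~2.4]{Ka}. Our necessity proofs use two standard tools of differential algebra, the growth of transcendence degrees~\cite{Ko} and K\"ahler differentials~\cite{J}.

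Sections~\ref{SecDef} and~\ref{SecChar} introduce generic families and characteristics of low order. Section~\ref{SecGeneric} treats any number of variables, and Section~\ref{SecNoGo} contains the criterion for $n=2$. Second-order equations serve as an example in Section~\ref{SecEx}. The explicit form of the equations is derived in Section~\ref{SecForm}.

\section{Reduction modules and families of solutions}\label{SecDef}

Let $x=(x_1,\dots,x_n)$, $n\geqslant2$. We consider an equation $\mathcal L$ of order $r\geqslant2$,
\[
L:=u_{(0,\dots,0,r)}-h=0,
\]
where $h$ is a real analytic function of the other coordinates of the jet space $J^r$, defined on a convex domain. We identify $\mathcal L$ with its manifold in~$J^r$. The symbol at $z\in\mathcal L$ is $\sigma_z(\theta)=\sum_{|\alpha|=r}L_{u_\alpha}(z)\theta^\alpha$. Near a point where its symbol is nonzero, any analytic equation takes the above form after a linear change of~$x$ and division by a nonvanishing multiplier.

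For $n=2$ we also assume that the complex roots $\lambda$ of $\sigma_z(1,-\lambda)$ have constant multiplicities. This holds near each point of an open dense subset of the equation. The real roots are then analytic functions on~$\mathcal L$.

A \emph{family} is a one-parametric family of solutions $\mathcal F=\{u=f(x,\varkappa)\}$, where $f$ is analytic on a connected open set and $v:=f_\varkappa\ne0$. We use $(x,\varkappa)$ as local coordinates in the space of $(x,u)$, and $\nabla$ is the gradient in~$x$ at fixed~$\varkappa$. The linearization of $L$ on a member of~$\mathcal F$ is denoted by~$\ell$. Thus $\ell v=0$.

Let $Q$ be a smooth involutive $(n-1)$-dimensional module of vector fields. For $n=2$ this is a single operator up to nonvanishing multipliers. The family $\mathcal F$ is \emph{$Q$-invariant} if $Q$ is tangent to the graphs of its members. Then $Q$ has first integrals $\varkappa$ and $\omega(x,\varkappa)$ with $\nabla\omega\ne0$, and the corresponding ansatz is
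\begin{equation}\label{Ansatz}
u=f(x,\varkappa),\qquad \varkappa=\varphi(\omega(x,\varkappa)).
\end{equation}
Complete $(\omega,\varkappa)$ to a coordinate system by $s=(s_1,\dots,s_{n-1})$. The manifold $\mathcal Q_{(r)}\subset J^r$ of jets of $Q$-invariant functions has the coordinates $s$, $\omega$, $\varkappa$ and $\varphi_j=\varphi^{(j)}$, $1\leqslant j\leqslant r$. The jets of $\mathcal F$ are given by $\varphi_1=\dots=\varphi_r=0$. Let $\hat L$ be the restriction of $L$ to~$\mathcal Q_{(r)}$.

Following \cite{BKP,ZTP}, we call $Q$ a \emph{reduction module} (for $n=2$, a \emph{reduction operator}) if $\hat L=\Lambda\check L$, where $\Lambda$ does not vanish and $\check L$ is independent of~$s$. This implies the \emph{conditional invariance criterion}
\begin{equation}\label{Crit}
V_{(r)}L=0\quad\mbox{on}\quad\mathcal L\cap\mathcal Q_{(r)}\quad\mbox{for all } V\in Q,
\end{equation}
where $V_{(r)}$ is the $r$th prolongation of~$V$. Equivalently, $\hat L_s=0$ whenever $\hat L=0$. Our necessary conditions use only~\eqref{Crit}, and our sufficient conditions give the factorization.

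\begin{note}
Both properties are understood locally in~$J^r$, near the jets of~$\mathcal F$. This convention is needed already for the class~\eqref{KPform}. For $L=(u_{22}-u_1)(u_{22}-u_1+e^{x_2})$, the family $u=\varkappa$ and $Q=\p_2$, we have $\hat L=\varphi_1(\varphi_1-e^{x_2})$, and only the branch containing the family is reduced.
\end{note}

We now define genericity. Call the derivatives $\p_x^\alpha\p_\varkappa^jf$ with $\alpha_n<r$ \emph{free}. Those with $j=0$ and $|\alpha|\leqslant r$, together with~$x$, are coordinates on~$\mathcal L$. Let $\mathcal O$ be the ring generated over~$\mathbb Q$ by these coordinates, by $h$, by the real roots $\lambda$ if $n=2$, and by all partial derivatives of these functions. Let $\mathcal P$ be the polynomial ring over~$\mathcal O$ in the remaining free derivatives. It is a countable integral domain. It is closed under total differentiation in view of~$\mathcal L$, and it contains every derivative of~$f$.

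\begin{definition}
A point $(x,\varkappa)$ of a family is \emph{generic} if no nonzero element of~$\mathcal P$ vanishes at it. A family is \emph{generic} if it has a generic point.
\end{definition}

By analyticity and the Baire theorem, the generic points of a generic family are dense. Generic families exist, and they approximate any given family to any finite order at a point. Indeed, first choose $z\in\mathcal L$ outside the zero sets of the nonzero elements of~$\mathcal O$. Then choose bounded values of the remaining free derivatives, each transcendental over the countable field generated by the values of~$\mathcal O$ and the previous choices. These values define convergent Cauchy data on a hyperplane $x_n={\rm const}$, and the Cauchy--Kovalevskaya theorem applies.

At a generic point, evaluation embeds $\mathcal O$ in~$\mathbb R$. We denote the field generated by the image by~$\Bbbk$.

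\section{Characteristics of orders zero and one}\label{SecChar}

Let $C=\{t=0\}$, $\nabla t\ne0$, be a hypersurface in the domain of a solution~$f$. For $x\in C$ we put $z=j^r_xf$ and
\[
\mathcal N_k=\{j^r_x(t^{k+1}g)\mid g\mbox{ is a smooth function}\},\qquad k=0,1.
\]
We write $d^jL$ for the $j$th differential at~$z$ of the restriction of~$L$ to the vector space of $r$-jets at~$x$. In its arguments, functions stand for their $r$-jets. In particular, $dL(g)=(\ell g)(x)$.

\begin{definition}
The hypersurface $C$ is a \emph{characteristic of order~$k$} if, for each $x\in C$, the function $L$ vanishes on the part of $z+\mathcal N_k$ lying in its domain.
\end{definition}

Thus $C$ is a first-order characteristic if every function tangent to~$f$ along~$C$ satisfies the equation at the points of~$C$. By analyticity, this is equivalent to the vanishing of all $d^jL$ on~$\mathcal N_1$. It implies $\sigma(\nabla t)=0$, since $t^r\in\mathcal N_1$. A characteristic of order zero is also of order one.

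Let $\mathcal F$ be $Q$-invariant. At a point $(x^0,\varkappa^0)$ we apply this notation to the member $f(\cdot,\varkappa^0)$ and to $t=\omega-\omega^0$, where $\omega^0=\omega(x^0,\varkappa^0)$. We also put
\[
\ell'=[\ell,\omega],\qquad W=\ell'v.
\]
The operator $\ell'$ has order at most $r-1$, and $(\ell'g)(x^0)=dL(tg)$.

\begin{lemma}\label{LemAnsatz}
The point of $\mathcal Q_{(r)}$ over $(x^0,\varkappa^0)$ with coordinates $\varphi_1,\dots,\varphi_r$ lies in $z+\mathcal N_0$, and it lies in $z+\mathcal N_1$ if $\varphi_1=0$. Its derivative with respect to $\varphi_j$ at the origin is $j^r_{x^0}(t^jv)/j!$. In particular, $\hat L_{\varphi_1}=W$ on~$\mathcal F$.
\end{lemma}

\begin{proof}
Take $\varphi=\varkappa^0+\sum_j\varphi_j(\omega-\omega^0)^j/j!$ and solve the second equation in~\eqref{Ansatz} for $\varkappa=\varkappa(x)$. On $C$ we have $\varkappa=\varkappa^0$, and also $\nabla\varkappa=0$ if $\varphi_1=0$. The derivative of $\varkappa(x)$ with respect to~$\varphi_j$ at the origin is $t^j/j!$. It remains to substitute $\varkappa(x)$ into~$f$.
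\end{proof}

\begin{proposition}\label{PropSuff}
Let $\mathcal F$ be any $Q$-invariant family. If the integral manifolds of~$Q$ are first-order characteristics, then $Q$ reduces $\mathcal L$ to $\varphi'=0$ near each point where $W\ne0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{LemAnsatz}, $\hat L$ vanishes for $\varphi_1=0$. The Hadamard lemma gives $\hat L=\Lambda\varphi_1$, where $\Lambda=W$ on~$\mathcal F$.
\end{proof}

This proof is also valid for smooth equations and families. The next lemma deals with the degenerate case $\ell'=0$.

\begin{lemma}\label{LemTangent}
If $dL$ vanishes on $\mathcal N_0$ at a generic point, then at this point
\begin{equation}\label{AllOrders}
d^jL(\mathcal N_0,\mathcal N_1,\dots,\mathcal N_1)=0\quad\mbox{for all } j\geqslant1.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on~$j$. Any $e\in\mathcal N_0$ is tangent to~$\mathcal L$ at~$z$. Since $\mathcal O$ embeds in~$\mathbb R$, differentiation along~$e$ defines a derivation $\Bbbk\to\mathbb R$. In characteristic zero it extends to a derivation $\delta\colon\mathbb R\to\mathbb R$. Let $\delta t$ be the jet obtained by applying $\delta$ to the Taylor coefficients of~$t$.

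For monomials $g_i$ in $x-x^0$, the induction hypothesis gives $d^jL(t^2g_1,\dots,t^2g_j)=0$. Applying $\delta$ to this equality, we get
\[
d^{j+1}L(e,t^2g_1,\dots,t^2g_j)+\sum_{i=1}^j d^jL(t^2g_1,\dots,2t\,\delta t\,g_i,\dots,t^2g_j)=0.
\]
The sum vanishes by the induction hypothesis, because $t\,\delta t\,g_i\in\mathcal N_0$.
\end{proof}

\section{Reduction modules of generic families}\label{SecGeneric}

In this section $\mathcal F$ is a generic family that is $Q$-invariant on an open set~$U$. We first exclude regular modules.

\begin{lemma}\label{LemRegular}
If \eqref{Crit} holds over~$U$, then $\sigma(\nabla\omega)=0$ in~$U$.
\end{lemma}

\begin{proof}
Otherwise $\sigma(\nabla\omega)\ne0$ at some generic point. Renumber the $x_i$ so that $\omega_1\ne0$ there, keeping the original set of free derivatives. In the coordinates $(x,u)$, the module has a basis $Q_i=\p_i+\xi^i\p_1+\zeta^i\p_u$, $2\leqslant i\leqslant n$. The vector $\nu=(1,-\xi^2,\dots,-\xi^n)$ is proportional to~$\nabla\omega$. Let $p(x,u)$ be the value of $u_1$ on~$\mathcal F$. Then
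\begin{equation}\label{Transport}
f_1=p,\qquad f_i=\zeta^i-\xi^ip,\qquad Q_ip=\zeta^i_1+p\zeta^i_u-p(\xi^i_1+p\xi^i_u).
\end{equation}
Let $K_N\subset\mathbb R$ be the field generated over~$\Bbbk$ by the values, at our point, of the derivatives of $\xi^i$, $\zeta^i$ and~$p$ of order at most~$N$. We will bound its transcendence degree.

On $\mathcal Q_{(r)}$ take the coordinates $x$, $u$ and $w_j=\p_1^ju$, $1\leqslant j\leqslant r$. The other jet variables are polynomials over~$\mathbb Z$ in the $w_j$ and the derivatives of $\xi^i$, $\zeta^i$ of order less than~$r$. The derivative of $\hat L$ with respect to~$w_r$ is $\sigma(\nu)\ne0$.

For $(x,u)$ near our point and small~$\tau$, define $z(\tau)\in\mathcal L\cap\mathcal Q_{(r)}$ as follows. Put $w_1=p+\tau$, give $w_j$ its value $(\p_1+p\p_u)^{j-1}p$ on~$\mathcal F$ for $1<j<r$, and solve $\hat L=0$ for~$w_r$. By the implicit function theorem, $z(\tau)$ is an analytic function of $\tau$, $x$, $u$ and the derivatives of $\xi^i$, $\zeta^i$, $p$ of order less than~$r$. Its Taylor coefficients at our point belong to~$K_{r-1}$. The first derivatives of~$u$ in $z(\tau)$ form a vector $\mathbf p_\tau=\mathbf p_0+\tau\nu$. Put
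\[
S_\tau(\theta,\theta_0)=\sigma_{z(\tau)}(\theta+\theta_0\mathbf p_\tau).
\]
By the prolongation formula, the criterion~\eqref{Crit} at $z(\tau)$ has the form
\[
S_\tau(\p_x,\p_u)\zeta^i-(p+\tau)S_\tau(\p_x,\p_u)\xi^i=R^i.
\]
Here the coefficients of $S_\tau$ stand to the left of the derivatives. These coefficients and $R^i$ are analytic functions of the same kind as~$z(\tau)$.

Differentiate this equation $N-r$ times with respect to $(x,u)$ and expand in~$\tau$. We obtain a linear system over $K_{N-1}$ for the $N$th derivatives of $\xi^i$ and~$\zeta^i$. A solution of the associated homogeneous system is a pair of linear functionals $\bar\xi$, $\bar\zeta$ on the forms of degree~$N$ in $(\theta,\theta_0)$ such that
\[
\bar\zeta(gS_\tau)=(p+\tau)\bar\xi(gS_\tau)
\]
for all small~$\tau$ and all forms $g$ of degree $N-r$. Hence both functionals vanish on the multiples of $S_\tau S_{\tau'}$ whenever $\tau\ne\tau'$.

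The forms $S_\tau$ are pairwise coprime. Indeed, $S_\tau$ and all its factors are invariant under translations along $(-\mathbf p_\tau,1)$. A nonconstant common factor of $S_\tau$ and $S_{\tau'}$ would be invariant along $(\nu,0)$. Being homogeneous, it would vanish at $(\nu,0)$, whereas $S_\tau(\nu,0)=\sigma_{z(\tau)}(\nu)\ne0$.

Taking four values of~$\tau$, we see that $\bar\xi$ and $\bar\zeta$ vanish on an ideal generated by two coprime forms of degree $2r$ in $n+1$ variables. The solution space therefore has dimension $O(N^{n-2})$. Next, the last equation in~\eqref{Transport} expresses all $N$th derivatives of~$p$, over $K_{N-1}$, through those of $\xi^i$, $\zeta^i$ and the $N+1$ derivatives $\p_1^j\p_u^{N-j}p$. Summation over~$N$ gives
\[
\mathop{\rm tr\,deg}\nolimits_\Bbbk K_N\leqslant N^2/2+O(N^{n-1}).
\]
By~\eqref{Transport}, all derivatives of $f$ of order at most~$N$ at our point lie in $K_N(f_\varkappa,\dots,\p_\varkappa^Nf)$. As the point is generic, $rN^n/n!+O(N^{n-1})$ of them are algebraically independent over~$\Bbbk$. Since $r,n\geqslant2$, this is a contradiction for large~$N$.
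\end{proof}

For characteristic modules we need to know that no choice of~$\omega$ makes $v$ satisfy certain equations of lower order. When $n=2$, we say that $\omega$ is \emph{normalized at~$x^0$} if $\omega=x_1$ on the line $x_2=x_2^0$. This can always be arranged for a characteristic operator, since the line is noncharacteristic.

\begin{lemma}\label{LemLinear}
Consider the member of $\mathcal F$ through a generic point $(x^0,\varkappa^0)$. Suppose that $\sigma(\nabla\omega)=0$ near~$x^0$ and, if $n=2$, that $\omega$ is normalized at~$x^0$. Let $\psi$ be a smooth function of~$\omega$. Let $\Pi(g)$ be a polynomial in the derivatives of~$g$ of order at most $r-2$, with coefficients in the differential ring generated by $\mathcal O$ and~$\omega$. If the polynomial $\Pi(g)-\psi\ell'g$ is nonzero at each point near~$x^0$, then the equality $\Pi(v)=\psi\ell'v$ cannot hold throughout a neighborhood of~$x^0$.
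\end{lemma}

\begin{proof}
Suppose that it holds in a small ball centered at~$x^0$. The differential ring of functions of~$x$ generated by $\mathcal O$, $v$, $\omega$ and~$\psi$ is countable. By the Baire theorem, some point of the ball lies on none of the boundaries of the zero sets of its elements. Their germs at that point form an integral domain. Let $K$ be its field of fractions. Let $K_0$ be the differential subfield generated by~$\mathcal O$ if $n\geqslant3$, and by $\mathcal O$ and~$\omega$ if $n=2$.

The derivatives $\p^\alpha v$ with $\alpha_n<r$ are algebraically independent over~$K_0$. To see this, let $\Bbbk_1$ be the field generated over $\Bbbk$ by the values of all $x$-derivatives of~$f$ at~$x^0$. The generators of $K_0$ are analytic in the ball, and their Taylor coefficients at~$x^0$ lie in~$\Bbbk_1$. For $\omega$, when $n=2$, this follows from the normalization and the equation $\omega_2+\lambda\omega_1=0$. Given a relation, clear its denominators and take the terms of lowest degree in $x-x^0$. The result is a nontrivial relation over $\Bbbk_1$ among the values $\p^\alpha v(x^0)$, contrary to genericity.

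Let $\mathcal D=K[\p_1,\dots,\p_n]$ be the ring of differential operators. The space $\Omega$ of K\"ahler differentials of $K$ over~$K_0$ is a $\mathcal D$-module with $\p_i\,\delta g=\delta(\p_ig)$, where $\delta$ is the universal derivation~\cite{J}. It is generated by $\delta v$, $\delta\omega$ and~$\delta\psi$. We have $\ell\,\delta v=0$, and the independence just proved gives $\mathcal D\,\delta v\simeq\mathcal D/\mathcal D\ell$.

We recall some standard facts \cite[Appendix~D]{HTT}. For a finitely generated torsion $\mathcal D$-module $M$ with a good filtration, let $\ch M=\prod g^{m_g}$. Here $g$ runs through the irreducible forms in $K[\theta]$ up to scalars, and $m_g$ is the length of the localization of $\mathop{\rm gr}M$ at~$(g)$. The form $\ch M$ does not depend on the filtration and is multiplicative in short exact sequences. For $M=\mathcal D/I$, it is the greatest common divisor of the principal symbols of the elements of~$I$. In particular, $\ch(\mathcal D\,\delta v)=\sigma$.

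Put $M=\mathcal D\,\delta\omega+\mathcal D\,\delta\psi$. We claim that $M$ is a torsion module and that $\ch M$ divides a nonzero linear form~$\beta$ with $\beta(\nabla\omega)=0$. Modulo $\mathcal D\,\delta\omega$, the element $\delta\psi$ is annihilated by all the operators $\omega_i\p_j-\omega_j\p_i$. For $n=2$ this proves the claim, since $\delta\omega=0$.

For $n\geqslant3$ the symbols of these operators have no common factor, so only $\mathcal D\,\delta\omega$ contributes. Among the nonzero $\theta$-derivatives of~$\sigma$ that vanish at~$\nabla\omega$, including $\sigma$ itself, choose one of highest order, say~$H$. Then $\beta(\theta)=\sum_iH_{\theta_i}(\nabla\omega)\theta_i$ is nonzero. Applying $\delta$ to $H(\nabla\omega)=0$ gives $\beta(\p)\,\delta\omega=0$, and Euler's identity gives $\beta(\nabla\omega)=0$. The claim follows.

The module $\Omega/M$ is generated by the class of~$\delta v$. There are two cases.

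Suppose that $\psi\ell'$ has order at most $r-2$. Among the nonzero partial derivatives of the polynomial $\Pi(g)-\psi\ell'g$ that vanish at $g=v$, including the polynomial itself, choose one of highest order. Its linearization at~$v$ is a nonzero operator of order at most $r-2$ that annihilates $\delta v$ modulo~$M$. Hence $\deg\ch\Omega\leqslant r-1$. This is impossible, since $\sigma$ divides $\ch\Omega$.

Suppose that $\psi\ell'$ has order $r-1$. Linearizing the equality, we find that $\ch(\Omega/M)$ divides the symbol $\sigma'=\sum_i\omega_i\sigma_{\theta_i}$ of~$\ell'$. Then $\sigma$ divides $\beta\sigma'$ and is therefore proportional to it. Replace $\theta$ by $\theta+\tau\nabla\omega$. The form $\beta$ does not change, and $\sigma'$ becomes the $\tau$-derivative of~$\sigma$. Comparing degrees in~$\tau$ gives a contradiction.
\end{proof}

\begin{theorem}\label{ThmGeneric}
Let $n,r\geqslant2$. Suppose that a generic family of solutions of~$\mathcal L$ is invariant, on an open set~$U$, with respect to a smooth involutive $(n-1)$-dimensional module~$Q$.

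1) If $Q$ satisfies the conditional invariance criterion, then its integral manifolds are first-order characteristics.

2) Conversely, if they are first-order characteristics, then $Q$ reduces $\mathcal L$ to $\varphi'=0$ on an open dense subset of the set where $\ell'\ne0$.
\end{theorem}

\begin{proof}
In both parts $\sigma(\nabla\omega)=0$, in the first by Lemma~\ref{LemRegular}. The conditions $\ell'\ne0$ and $W\ne0$ do not depend on the choice of~$\omega$. Lemma~\ref{LemLinear} with $\Pi=0$ and $\psi=1$ shows that the set where $W\ne0$ is dense in the set where $\ell'\ne0$. Part~2 now follows from Proposition~\ref{PropSuff}.

Suppose that part~1 fails. Let $m\geqslant1$ be the least number such that $d^mL$ is nonzero on~$\mathcal N_1$ at some point of~$U$. Such points form an open set~$U'$. By Lemma~\ref{LemTangent}, $\ell'\ne0$ at the generic points of~$U'$. Hence $W\ne0$ at some generic point of~$U'$. We work near this point and normalize $\omega$ there if $n=2$.

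We can write $\hat L=\Lambda(\varphi_1-R)$, where $R$ does not depend on~$\varphi_1$ and $\Lambda=W$ on~$\mathcal F$. The criterion~\eqref{Crit} says that $R_s=0$. At each point put
\[
\Pi(g)=\frac1{m!}\,d^mL(t^2g,\dots,t^2g).
\]
This is a nonzero homogeneous polynomial of degree~$m$ in the derivatives of~$g$ of order at most $r-2$. Its coefficients are as required in Lemma~\ref{LemLinear}. Set $\varphi_2=2\varepsilon$ and all the other $\varphi_j$ equal to zero. By Lemma~\ref{LemAnsatz} and the minimality of~$m$,
\[
\hat L=\varepsilon^m\Pi(v)+O(\varepsilon^{m+1}),\qquad R=-\varepsilon^m\,\Pi(v)/W+O(\varepsilon^{m+1}).
\]
Therefore $\psi=\Pi(v)/W$ is a function of~$\omega$ on each member of~$\mathcal F$, and $\Pi(v)=\psi\ell'v$.

The polynomial $\Pi(g)-\psi\ell'g$ is nonzero at each point. For $m\geqslant2$ this follows by comparing degrees. For $m=1$ we have $\Pi=[\ell',\omega]$. In the coordinates $(s,\omega)$ this nonzero operator has lower degree in $\p_\omega$ than~$\ell'$, so it is not proportional to~$\ell'$. We have reached a contradiction with Lemma~\ref{LemLinear}.
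\end{proof}

\section{The no-go theorem in two dimensions}\label{SecNoGo}

Let $n=2$ and let $\lambda$ be a real root. The curves $dx_1/dx_2=\lambda$ on a solution will be called \emph{$\lambda$-curves}. On any family they are the integral curves of the operator
\[
Q_\lambda=\lambda\p_1+\p_2+(\lambda u_1+u_2)\p_u,
\]
whose coefficients are evaluated on the family and regarded as functions of~$(x,u)$.

We say that $\lambda$ is \emph{of order~$k$} if the $\lambda$-curves of all solutions are characteristics of order~$k$. We call $\lambda$ \emph{tangential} if $dL$ vanishes on $\mathcal N_0$ along all these curves, that is, if $\ell$ is always an ordinary differential operator along them.

If the integral $\omega$ of $Q_\lambda$ is normalized at a point, its Taylor coefficients there are the values of fixed elements of~$\mathcal P$. The same is then true of $W$, of $d^2L(tv,tv)$, and of the coefficients of the forms $d^jL$ restricted to $\mathcal N_0$ and~$\mathcal N_1$. Thus \emph{if one of these quantities vanishes at a generic point, it vanishes on all solutions and families}. By Lemma~\ref{LemTangent}, a tangential root therefore satisfies~\eqref{AllOrders} everywhere. In particular,
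\[
\mbox{order zero}\ \Longrightarrow\ \mbox{tangential}\ \Longrightarrow\ \mbox{order one}.
\]
We write a $\lambda$-curve as $x_1=\chi(x_2)$ and put $c_j=\chi^{(j)}$.

\begin{lemma}\label{LemZero}
A tangential root is of order zero if and only if $d^2L$ always vanishes on $\mathcal N_0\times\mathcal N_0$. In this case $c_1,\dots,c_r$ are functions of $z\in\mathcal L$ alone, and they are constant on $z+\mathcal N_0$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let $f_\varepsilon$ be solutions depending analytically on~$\varepsilon$, and let $x_1=\chi(x_2,\varepsilon)$ be their $\lambda$-curves through a fixed point~$x^0$. At $\varepsilon=0$ put $e=\p_\varepsilon j^r_{x^0}f_\varepsilon$, $y=\chi_\varepsilon$ and $t=x_1-\chi$. Differentiating the identity $dL((x_1-\chi)g)=0$ with respect to~$\varepsilon$ gives
\[
d^2L(e,tg)=dL(yg)\quad\mbox{for all } g.
\]
If $e\in\mathcal N_0$, the left hand side is zero. Then $y^{(j)}(x_2^0)=0$ for $j\leqslant r$. Indeed, otherwise we could choose $g$ so that $yg$ has the same $r$-jet as $(x_2-x_2^0)^r$, and $dL$ takes the value $r!$ on this jet.

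The tuple $c=(c_1,\dots,c_r)$ is a function of~$z$ and finitely many further free derivatives. By the Cauchy--Kovalevskaya theorem, all of these can be varied arbitrarily. The case $e=0$ shows that $c$ depends only on~$z$. The general case shows that its derivatives along $\mathcal N_0$ vanish.

For fixed~$g$, the vector field $z\mapsto j^r_{x^0}(tg)$ on the fiber of $\mathcal L$ over~$x^0$ is tangent to this fiber and preserves~$c$. It depends on $z$ only through~$c$, so its trajectories are straight lines. As $g$ is arbitrary, $L$ vanishes and $c$ is constant on $z+\mathcal N_0$.
\end{proof}

\begin{theorem}\label{ThmNoGo}
For an equation $\mathcal L$ of order $r\geqslant2$ in two independent variables, the following properties are equivalent.

1) Some generic family is invariant, on some nonempty open set, with respect to an operator satisfying the conditional invariance criterion.

2) There is a nonzero $\Delta\in\mathcal P$ such that every family is invariant with respect to a reduction operator near each point where $\Delta\ne0$.

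3) The equation has a real root of order one.

\noindent
Near a generic point of a family, the reduction operators leaving it invariant are, up to equivalence, exactly the operators $Q_\lambda$ with $\lambda$ of order one. The reduced equation is
\[
\begin{array}{ll}
\varphi'=0&\mbox{if $\lambda$ is not tangential,}\\
(\varphi')^2=0&\mbox{if $\lambda$ is tangential but not of order zero,}\\
0=0&\mbox{if $\lambda$ is of order zero.}
\end{array}
\]
\end{theorem}

\begin{proof}
Property~2 implies property~1 because generic families exist. Let $Q$ be as in property~1. By Theorem~\ref{ThmGeneric}, its integral curves are first-order characteristics. Hence $Q$ is locally equivalent to some~$Q_\lambda$, and all $d^jL$ vanish on $\mathcal N_1$ at a generic point. They then vanish on all solutions, so $\lambda$ is of order one.

Now let $\lambda$ be of order one, and take $Q=Q_\lambda$ on an arbitrary family. Note that the $(r-1)$-jet of $v$ consists of free derivatives. If $\lambda$ is not tangential, $\Delta=W=dL(tv)$ is therefore a nonzero element of~$\mathcal P$, and Proposition~\ref{PropSuff} applies. If $\lambda$ is of order zero, then $\hat L\equiv0$ by Lemma~\ref{LemAnsatz}, and we take $\Delta=1$.

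In the remaining case, \eqref{AllOrders} shows that $L$ and its first derivatives along $\mathcal N_0$ vanish on $z+\mathcal N_1$. By Lemma~\ref{LemAnsatz}, both $\hat L$ and $\hat L_{\varphi_1}$ vanish for $\varphi_1=0$. Thus $\hat L=\Lambda\varphi_1^2$, where $2\Lambda=d^2L(tv,tv)$ on~$\mathcal F$. By Lemma~\ref{LemZero}, $\Delta=d^2L(tv,tv)$ is a nonzero element of~$\mathcal P$.
\end{proof}

\begin{corollary}
If $r\geqslant3$, the no-go property requires a real root of multiplicity at least $r-1$. A generic family is then locally invariant with respect to at most one reduction operator, up to equivalence.
\end{corollary}

\begin{proof}
If $dL$ vanishes on~$\mathcal N_1$, then $\ell$ has degree at most one in~$\p_\omega$. Hence $\lambda$ has multiplicity at least $r-1$. There is at most one such root, since $2(r-1)>r$.
\end{proof}

The multiplicity condition is not sufficient. The Boussinesq equation $u_{2222}+(uu_2)_2+u_{11}=0$ has the single root $\lambda=0$, but $dL(t^2)\ne0$ for $t=x_1-x_1^0$.

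\begin{corollary}
Let $\lambda$ be of order one and not tangential. Consider germs at a point of~$\mathcal L$, up to reparameterization of families and equivalence of operators. Then $\mathcal F\mapsto Q_\lambda$ is a bijection from the families with $W\ne0$ onto the analytic reduction operators that have slope $\lambda$ at this point and reduce $\mathcal L$ to a first-order ODE solved for the derivative.
\end{corollary}

\begin{proof}
By Proposition~\ref{PropSuff}, $Q_\lambda$ is such an operator, and $\mathcal F$ consists of all its invariant solutions near the point. Conversely, let $Q$ be such an operator. The general solution of its reduced equation gives a family, for which $\hat L=\Lambda\varphi_1$ with $\Lambda\ne0$. By Lemma~\ref{LemAnsatz}, on this family $W\ne0$ and $v\sigma(\nabla\omega)=\hat L_{\varphi_r}=0$. Hence $Q$ is equivalent to~$Q_\lambda$.
\end{proof}

\section{Example: second-order equations}\label{SecEx}

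For $n=r=2$, the space $\mathcal N_1$ is spanned by the vector $(1,-\lambda,\lambda^2)$ in the space of $(u_{11},u_{12},u_{22})$. By Theorem~\ref{ThmNoGo}, the no-go property holds if and only if, for some real root, $\mathcal L$ is ruled by the lines with this direction.

A Monge--Amp\`ere expression, in particular a quasi-linear one, is affine along these lines, with slope $\sigma(1,-\lambda)=0$. Hence \emph{every Monge--Amp\`ere equation with real characteristics has the no-go property}. Elliptic equations do not have it. Neither does the hyperbolic equation $u_{22}=h(u_{11})$ with $h'>0$ and $h''\ne0$.

As an illustration, take $u_{22}=u_1^2u_{11}$, $u_1\ne0$. For each root $\lambda=\pm u_1$, the directions $(\lambda,1,\lambda u_1+u_2)$ at a point $(x,u)$ fill an open set. For an equation of the form~\eqref{KPform}, those of one root lie in a plane. Thus our equation is not point-equivalent to any equation from that class. The family $u=\varkappa x_1$ and the root $\lambda=u_1$ give $Q=\varkappa\p_1+\p_2+\varkappa^2\p_u$, where $\varkappa=u/x_1$. On $\mathcal Q_{(2)}$ we have
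\[
u_{22}-u_1^2u_{11}=-(u_1-\varkappa)\left((u_1+\varkappa)u_{11}+\frac{2\varkappa(2\varkappa-u_1)}{x_1}\right).
\]
The last factor equals $2\varkappa^2/x_1\ne0$ on the family.

For $n\geqslant3$ there is enough freedom in~$\omega$ to dispense with genericity.

\begin{corollary}
Let $n\geqslant3$, and consider an equation $\sum_{i,j}A^{ij}u_{ij}+B=0$ whose coefficients depend on $x$, $u$ and~$\nabla u$. If the symmetric matrix $(A^{ij})$ is nondegenerate and indefinite, then near each of its points every family is invariant with respect to a module reducing the equation to $\varphi'=0$.
\end{corollary}

\begin{proof}
On the family, solve $\sum A^{ij}\omega_i\omega_j=0$ with $\nabla\omega\ne0$ near the given point. Take the Cauchy data on a hyperplane transversal to the vector $\mathbf b=(\sum_jA^{ij}\omega_j)$. The level sets of $\omega$ are first-order characteristics, so it suffices to arrange $W\ne0$ at the point.

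Up to terms not involving second derivatives of~$\omega$, we have $W=v\sum A^{ij}\omega_{ij}$. Since $n\geqslant3$, there is a covector $\eta$ with $\eta\cdot\mathbf b=0$ and $\sum A^{ij}\eta_i\eta_j\ne0$. Add $(\eta\cdot(x-x^0))^2$ to the Cauchy data. By the differentiated equation for~$\omega$, the resulting change of the Hessian at~$x^0$ annihilates~$\mathbf b$. It therefore equals $2\eta\otimes\eta$, and the value of $W$ changes. For at least one of the two choices, $W\ne0$.
\end{proof}

\section{Equations with first-order characteristics}\label{SecForm}

Again let $n=2$. A \emph{strip} is a curve $(x_1,x_2,u,u_1,u_2)=(\chi(s),s,u(s),p(s),q(s))$ with $u'=p\chi'+q$. Put $Y=(\chi,p,q)$. The $j$-jets of strips form a space $\Sigma^j$ with coordinates $s,u,Y,\dots,Y^{(j)}$. The total derivative on these spaces is denoted by~$D_s$.

The $r$-jet $z$ of a function and the derivatives $c=(c_1,\dots,c_{r-1})$ of a curve through the same point determine the $(r-1)$-jet of the strip of the function along the curve. This defines a map
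\[
\pi\colon J^r\times\mathbb R^{r-1}\to\Sigma^{r-1}.
\]
Write a function as $g_0(x_2)+tg_1(x_2)+t^2g_2(x)$, where $t=x_1-\chi(x_2)$. Besides the curve, $\pi$ records exactly the $r$-jet of $g_0$ and the $(r-1)$-jet of~$g_1$. Hence $\pi$ is a submersion with fibers $(z+\mathcal N_1)\times\{c\}$.

Let $1\leqslant a\leqslant b$ and $a+b=r$. Given analytic functions $F$ on $\Sigma^a$ and $G$ on~$\Sigma^b$, put $F_i=(D_s^iF)\circ\pi$ and $G_i=(D_s^iG)\circ\pi$, and consider the $r$ equations
\begin{equation}\label{Res}
F_0=\dots=F_{b-1}=0,\qquad G_0=\dots=G_{a-1}=0.
\end{equation}

\begin{definition}
The system \eqref{Res} is \emph{nondegenerate} at a solution $(z,c)$ if

(i) the gradients $F_{Y^{(a)}}$ and $G_{Y^{(b)}}$ are linearly independent;

(ii) the Jacobian matrix of \eqref{Res} with respect to $c$ has rank $r-1$;

(iii) the Jacobian of $F_0,\dots,F_{b-2},G_0,\dots,G_{a-2}$ with respect to $c_1,\dots,c_{r-2}$ is nonzero. (For $r=2$ this condition is void.)
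\end{definition}

By (i), the system~\eqref{Res} locally defines a submanifold $Z$ of codimension~$r$. By (ii), $Z$ projects diffeomorphically onto a hypersurface in~$J^r$. We call this hypersurface, obtained by eliminating~$c$, a \emph{nondegenerate resultant} of $F$ and~$G$.

\begin{theorem}\label{ThmForm}
1) A nondegenerate resultant is an equation of order~$r$ with nonzero symbol, and $c_1$ is a root of order one for it.

2) Let $\mathcal L$ have a root of order one that is either not tangential or of order zero. Then near each point of an open dense subset, $\mathcal L$ is a nondegenerate resultant.
\end{theorem}

\begin{proof}
1) Suppose that the symbol vanishes at a point. Then every variation of the $r$th order derivatives alone lifts to a tangent vector of~$Z$. By (iii), this vector does not change $c_1,\dots,c_{r-2}$. Its image under~$\pi$ thus has only the component
\[
\delta Y^{(r-1)}=(1,u_{11},u_{12})\,\delta c_{r-1}+(0,e_1,e_2),
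\]
where $(e_1,e_2)$ depends on the variation and takes all values. Such vectors span at least a plane. By (i) they lie on a line, a contradiction.

A solution of the resultant determines functions $c_j(x)$. Put $X=c_1\p_1+\p_2$. For $i\leqslant b-2$, the chain rule gives
\[
0=XF_i-F_{i+1}=\sum_{j=1}^{r-2}\frac{\p F_i}{\p c_j}\,(Xc_j-c_{j+1}),
\]
and similarly for $G_i$, $i\leqslant a-2$. By (iii), $Xc_j=c_{j+1}$ for $j\leqslant r-2$. Hence $c(x)$ is the jet of the integral curve of $X$ through~$x$. Since $Z$ consists of fibers of~$\pi$, these curves are first-order characteristics.

2) We work near a generic point of a family, and $f$ now denotes the member through it. For each~$j$, consider the map sending a sufficiently high jet of a solution to the $j$-jet of its strip along the $\lambda$-curve. In terms of free derivatives, the minors of its Jacobian matrix lie in~$\mathcal P$. Its rank is therefore maximal and constant near our point. Let $\Gamma_j\subset\Sigma^j$ be the germ of its image. Then $\dim\Gamma_0=5$, and the projections $\Gamma_j\to\Gamma_{j-1}$ are submersions.

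Let $E_j\subset\mathbb R^3$ be the kernel of the differential of this projection at the base point. Its annihilator consists of the gradients $H_{Y^{(j)}}$ of the functions $H$ vanishing on~$\Gamma_j$. For such~$H$, the function $D_sH$ vanishes on~$\Gamma_{j+1}$. Hence $E_{j+1}\subset E_j$.

Let $Z$ be the germ of $\pi^{-1}(\Gamma_{r-1})$. As $\lambda$ is of order one, $Z$ projects into~$\mathcal L$. This projection is a submersion, since the projection of higher jets of solutions onto~$\mathcal L$ factors through it. Therefore
\begin{equation}\label{Codim}
\codim\Gamma_{r-1}=\sum_{j=1}^{r-1}(3-\dim E_j)\leqslant r.
\end{equation}
The main step is to prove that \emph{equality holds in~\eqref{Codim} and $\dim E_{r-1}=1$.}

First let $\lambda$ be of order zero. By Lemma~\ref{LemZero}, $Z$ is the graph of a function on~$\mathcal L$, which gives equality. Moving $z$ in the direction $t(x_2-x_2^0)^{r-1}\in\mathcal N_0$ changes only $Y^{(r-1)}$, so $E_{r-1}\ne0$. The $r-1$ summands in~\eqref{Codim} are nondecreasing and add up to~$r$. Hence $\dim E_{r-1}=1$.

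Now let $\lambda$ be not tangential. A tangent vector to $\Gamma_j$ with $\delta s=0$ is the $j$-jet of a variation $(y,\delta u,\delta p,\delta q)$, $y=\delta\chi$, of strips along $\lambda$-curves $x_1=\chi(x_2,\varepsilon)$ of solutions~$f_\varepsilon$. For a small constant~$\rho$ put
\[
\tilde f_\varepsilon=f_\varepsilon+\tfrac12\rho\,(x_1-\chi(x_2,\varepsilon))^2.
\]
Let $\tilde v$ and $w$ be the restrictions of $\p_\varepsilon\tilde f_\varepsilon$ and $\p_1\p_\varepsilon\tilde f_\varepsilon$ to the curve at $\varepsilon=0$. Then
\[
\tilde v=\delta u-py,\qquad \tilde v'=\chi'\delta p+\delta q-p'y,\qquad w=\delta p-(f_{11}+\rho)y.
\]
So the tangent vector is described by $\tilde v$ and by $y^{(i)}$, $w^{(i)}$, $\tilde v^{(i+1)}$, $0\leqslant i\leqslant j$.

On $z+\mathcal N_1$ the function $L$ vanishes. The slope of the curve thus remains a root there, and by continuity $\lambda$ is constant. Consequently $L[\tilde f_\varepsilon]=0$ and $\lambda[\tilde f_\varepsilon]=\chi'$ along the curves, and the differentials of $L$ and $\lambda$ annihilate~$\mathcal N_1$. Differentiate these identities in~$\varepsilon$. Since $L_{u_{(0,r)}}=1$, we obtain
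\begin{equation}\label{Var}
\tilde v^{(r)}=T_1,\qquad y'=T_2,
\end{equation}
where $T_1$ and $T_2$ are linear combinations of $y$, $\tilde v^{(i)}$ and $w^{(i)}$, $i<r$, with coefficients depending on $s$ and~$\rho$.

By \eqref{Var}, the $j$-jet of $w$ and the $r+1$ values $y,\tilde v,\dots,\tilde v^{(r-1)}$ determine the $(j+1)$-jet of $\tilde v$ and the $(j-r+2)$-jet of~$y$. Hence $\dim\Gamma_j\leqslant j+O(1)$.

On the other hand, in the coordinates $(s,\omega)$ we have $\ell=A\p_\omega+B$, where $A$ and $B$ are operators in~$\p_s$ and $A\ne0$. At a point where the leading coefficient of $A$ is nonzero, the linearized equation has formal solutions with an arbitrary restriction to the curve. Their finite jets are variations of jets of solutions. Our map therefore has rank at least~$j$ at such a point, and so $\dim\Gamma_j\geqslant j$.

It follows that $\dim E_j=1$ for large~$j$. Let $a$ and $b$ be the least positive indices with $\dim E_a\leqslant2$ and $\dim E_b=1$. For $j\geqslant b$ we have $\dim\Gamma_j=j+a+b+3$.

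As $(\rho,\mu)$ varies near zero, the forms $w-\mu\tilde v'$ span all linear forms in $(y,\delta p,\delta q)$. Choose small $\rho$ and $\mu$ for which this form is nonzero on~$E_b$. Take $j\geqslant b+r$, and let $T$ be the space of tangent vectors to $\Gamma_j$ satisfying
\[
\delta s=0,\qquad w^{(i)}=\mu\tilde v^{(i+1)},\quad 0\leqslant i\leqslant j.
\]
Then $\dim T\geqslant a+b+1$.

Suppose that a vector in $T$ has $y=\tilde v=\dots=\tilde v^{(r-1)}=0$. As $\mu$ is small, the system~\eqref{Var} with $w=\mu\tilde v'$ can still be solved for $\tilde v^{(r)}$ and~$y'$. Successive differentiation shows that the vector projects to zero in the tangent space of~$\Gamma_b$. If the vector were nonzero, its first nonzero component would belong to some $E_i=E_b$, $i>b$, and would be annihilated by $w-\mu\tilde v'$. This is excluded by our choice of $\rho$ and~$\mu$. Hence $\dim T\leqslant r+1$, that is, $a+b\leqslant r$.

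In particular $b\leqslant r-1$, and the sum in~\eqref{Codim} equals $(r-a)+(r-b)\geqslant r$. This completes the main step.

In both cases, define $a$ and $b$ as above. Equality in~\eqref{Codim} gives $a+b=r$. Choose $F$ vanishing on $\Gamma_a$ and $G$ vanishing on $\Gamma_b$ so that (i) holds. The $r$ independent equations~\eqref{Res} hold on~$Z$ and hence define it. The submersion $Z\to\mathcal L$ is a map between manifolds of equal dimension, which gives~(ii).

To obtain (iii), regard $F_0=0$ and $G_0=0$, for the fixed solution~$f$, as ODEs for a curve. Let $P_1$ and $P_2$ be their linearizations at the $\lambda$-curve $C$ through our point. For $j\geqslant1$, the derivatives $\p F_i/\p c_j$ and $\p G_i/\p c_j$ are the coefficients of $\p_s^j$ in $\p_s^iP_1$ and $\p_s^iP_2$. The neighboring $\lambda$-curves provide a nonzero function annihilated by both $P_1$ and~$P_2$.

Suppose that the determinant in (iii) vanishes identically on~$C$. Then there are operators $R_1$ and $R_2$ of orders at most $b-2$ and $a-2$, with meromorphic coefficients and not both zero, such that $R_1P_1+R_2P_2$ contains no derivatives. This operator annihilates a nonzero function, so it is zero. The pairs $(R_1,R_2)$ and $(\p_sR_1,\p_sR_2)$ then give two independent relations among the $r$ rows of the matrix in~(ii), a contradiction.

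Thus (iii) holds at points of $C$ arbitrarily close to ours. The $r$-jets at generic points are dense in~$\mathcal L$, and nondegeneracy is an open condition. The theorem follows.
\end{proof}

\begin{corollary}
For a nondegenerate resultant, the operators $Q_{c_1}$ of its families are $Q=\xi\p_1+\p_2+(\xi p+q)\p_u$, where the functions $\xi$, $p$, $q$ of $(x,u)$ solve, near the given point of~$Z$, the system
\[
F=0,\qquad G=0,\qquad p_2+qp_u=q_1+pq_u,\qquad\mbox{with}\quad Y^{(j)}=Q^j(x_1,p,q).
\]
The substitution $p=-\Phi_1/\Phi_u$, $q=-\Phi_2/\Phi_u$, followed by the hodograph transformation with the new independent variable $\varkappa=\Phi$, turns this system into the original equation with the parameter~$\varkappa$.
\end{corollary}

\begin{proof}
By the Frobenius theorem, the third equation means that $u_1=p$, $u_2=q$ defines a one-parametric family of functions $\Phi(x,u)=\varkappa$. Applying powers of $Q$ to the first two equations gives~\eqref{Res}, so these functions solve the resultant. The converse follows from the equalities $Xc_j=c_{j+1}$ in the proof of part~1 of Theorem~\ref{ThmForm}.
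\end{proof}

\begin{note}
The class~\eqref{KPform} corresponds to $a=1$ and $F=\chi'-\xi$. Indeed, $[D_1,X]=(D_1\xi)D_1$, so $X^ju$ and $D_1X^ju$ are functions of the jet of the strip along an integral curve of~$X$. Types with $a\geqslant2$ first appear for $r=4$. For example, $F=\chi''$ and $G=p''-u$ give the equation
\[
\lambda^3u_{1111}+3\lambda^2u_{1112}+3\lambda u_{1122}+u_{1222}=\lambda u_1+u_2,
\]
where $\lambda$ is a simple real root of $\lambda^2u_{111}+2\lambda u_{112}+u_{122}=u$. It has the no-go property, although the direction of reduction depends on the third derivatives of the solution.
\end{note}

\end{document}
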